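\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\de}{\partial}
\newcommand{\la}{{\boldsymbol\lambda}}
\newcommand{\mub}{{\boldsymbol\mu}}
\newcommand{\deb}{{\boldsymbol\partial}}
\newcommand{\yb}{{\boldsymbol y}}
\newcommand{\tb}{{\boldsymbol t}}
\newcommand{\W}{{\textstyle\bigwedge}}

\title[Duality of generalized Verma modules]{A short proof of the duality of generalized Verma modules over linearly compact Lie superalgebras}
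\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cantarini, Caselli and Kac which describes the conformal dual of a generalized Verma module. It uses only Taylor's formula and the Poincar\'e--Birkhoff--Witt theorem, and it remains valid without a gradation or an underlying Lie conformal superalgebra.
\end{abstract}
\maketitle

\section{Introduction}

Many linearly compact Lie superalgebras arise as annihilation superalgebras of Lie conformal superalgebras, and their continuous modules can then be viewed as conformal modules \cite{CK1, CCK}. Conformal modules have duals \cite{BDK, BKLR}. In this way one gets a duality which, unlike the usual contragredient, takes generalized Verma modules to modules of the same kind.

Let us recall the precise result. Let $\g=\bigoplus_{j\geq -3}\g_j$ be the annihilation superalgebra of a Lie conformal superalgebra satisfying Assumptions \ref{assR} below. Let $F$ be a finite-dimensional $\g_0$-module, on which $\g_{>0}$ is made to act by zero, and let $M(F)=\Ind_{\g_{\geq0}}^{\g}F$. Cantarini, Caselli and Kac proved in \cite[Theorem 3.17]{CCK} that the conformal dual $M(F)^*$ is isomorphic to $M(F^\vee)$, where $F^\vee$ is the contragredient of $F$ shifted by the character
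\begin{equation}\label{shift}
\chi(x)=\str(\ad x|_{\g_{<0}}),\qquad x\in\g_0.
\end{equation}
This theorem is used in the classification of degenerate Verma modules, for instance over $E(5,10)$ and $E(3,8)$ \cite{CCK2, CCK4}. It is quoted in \cite[Theorem 2.20]{CCK3}, where it is applied to $E(4,4)$. We know of no proof other than the original one.

That proof works with the matrix of polynomials which gives the $\la$-action on $M(F)$. The matrix is transposed, and the action of $\g$ is read off from its coefficients in three separate computations, for degree zero, positive degree and negative odd degree.

In the present paper we replace these computations by one formula. An element of $M(F)^*$ is a linear map $f$ from $M(F)$ to the polynomials in indeterminates $\mu_i$. Let $\rho$ be the ordinary contragredient action on such maps, and let $\de_i$ be a basis of $\g_{-2}$. Then Taylor's formula shows that every $x\in\g$ acts on $M(F)^*$ by
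\begin{equation}\label{idea}
x.f=\rho(x)f+\sum_i(-1)^{p(\de_i)}\frac{\de}{\de\mu_i}\,\rho([\de_i,x])f+\cdots,
\end{equation}
where the omitted terms contain at least two derivatives. Since each derivative lowers the degree of a polynomial, the omitted terms never contribute to the proof. The first two terms give the supertrace \eqref{shift}, and the first term alone shows that the resulting map $M(F^\vee)\to M(F)^*$ is triangular, hence bijective. Moreover, \eqref{idea} involves only $\g$ and the elements $\de_i$, so it defines the dual even when no Lie conformal superalgebra is given.

Several ingredients have a history. The generating subspace of $M(F)^*$, and hence the isomorphism itself, are those of \cite{CCK}, where surjectivity also rests on a triangularity. Taking the coefficient of the top odd monomial in a PBW basis is the Berezin integral, used by Bell and Farnsteiner \cite{BF} and by Chemla to treat subalgebras with purely odd quotient. The shift by the (super)trace on the quotient occurs in the duality for coinduced representations of Duflo \cite{D} and Chemla \cite{Ch1}; see the introduction of \cite{Ch2} for an account. For Lie pseudoalgebras, duals of free modules are computed in \cite[\S4]{BDK1}. Expanding an element in its iterated brackets with translations is a device familiar from realization theorems, cf.\ \cite{B}. What we add is the use of \eqref{idea} together with the PBW filtration. None of the results just mentioned is used in the proofs.

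The paper is organized in the following way. In Section \ref{sec2} we recall the conformal dual and establish \eqref{idea}. In Section \ref{sec3} we compute the dual of an induced module (Theorem \ref{general}), of which the theorem of \cite{CCK} is a special case (Theorem \ref{main}). In Section \ref{sec4} we apply the result directly to the exceptional linearly compact Lie superalgebras.

\section{Conformal duals and Taylor's formula}\label{sec2}

The base field $\F$ has characteristic $0$. We write $p(\cdot)$ for parity, and elements whose parity occurs in a formula are assumed homogeneous. Fix $r,s\geq 0$, and put $p_i=0$ for $1\leq i\leq r$ and $p_i=1$ for $r<i\leq r+s$. A bold letter such as $\mub$ stands for indeterminates $\mu_1,\dots,\mu_{r+s}$ of parities $p_i$, and $\W[\mub]$ is the supercommutative polynomial algebra they generate. Derivatives act from the left, and extensions of scalars obey the sign rule.

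We first recall the setting of \cite[\S\S2--3]{CCK}. Let $R$ be a Lie conformal superalgebra of type $(r,s)$. Its annihilation superalgebra is a quotient of $R\otimes\W[[\yb]]$, on which the $\de_{y_i}$ act as derivations. We denote by $\g(R)$ the dense subalgebra spanned by the coefficients of the series
\[
a_\la=\exp\Big(\sum_i y_i\lambda_i\Big)a,\qquad a\in R.
\]
A $\g(R)$-module $M$ is \emph{continuous} if $a_\la m$ is a polynomial in $\la$ for all $a\in R$ and $m\in M$. Such modules extend to the whole annihilation superalgebra by continuity, so nothing is lost by working with $\g(R)$.

\begin{assump}\label{assR}
$R$ is $\Z$-graded, and the induced gradation $\g(R)=\bigoplus_j\g_j$, for which $\deg y_i=2$, has the following properties:
\begin{enumerate}
\item $\g_j=0$ for $j<-3$;
\item $\g_{-1}$ and $\g_{-3}$ are purely odd (and, as throughout \cite{CCK}, finite-dimensional);
\item $\ad$ maps $\g_{-2}$ isomorphically onto $\langle\de_{y_1},\dots,\de_{y_{r+s}}\rangle$.
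\end{enumerate}
\end{assump}

Let $\de_i\in\g_{-2}$ be defined by $\ad\de_i=-\de_{y_i}$, so that
\begin{equation}\label{translation}
[\de_i,a_\la]=-\lambda_ia_\la .
\end{equation}
A continuous $\g(R)$-module is regarded as a conformal $R$-module by means of the operators $\de_i$ and $a_\la$.

\begin{definition}\label{confdual}
The \emph{conformal dual} $M^*$ of such a module is the space of linear maps $f=f_\mub:M\to\W[\mub]$ satisfying
\begin{equation}\label{linear}
f(\de_im)=(-1)^{p_ip(f)}\mu_if(m)\qquad\text{for all $i$ and all }m\in M,
\end{equation}
with $\de_if=-\mu_if$ and
\begin{equation}\label{lambdadual}
(a_\la f)_\mub(m)=-(-1)^{p(a)p(f)}f_{\mub-\la}(a_\la m).
\end{equation}
The action of $\g(R)$ on $M^*$ is given by the coefficients of \eqref{lambdadual}.
\end{definition}

We now describe this module without reference to $R$. Let $\g$ be any Lie superalgebra, and let $D\subset\g$ be an abelian subalgebra with a basis $\de_1,\dots,\de_{r+s}$ such that $p(\de_i)=p_i$ and each $\ad\de_i$ is locally nilpotent. The basic example is $\g=\g(R)$, $D=\g_{-2}$, where both conditions follow from Assumptions \ref{assR}(1).

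Let $M$ be a $\g$-module and let $E=\Hom_\F(M,\W[\mub])$. The operators $\mu_i$ and
\[
t_i=(-1)^{p_i}\,\de/\de\mu_i
\]
act on $E$ through the values of a map, and $[\mu_j,t_i]=-\delta_{ij}$. They supercommute with the contragredient action
\[
(\rho(x)f)(m)=-(-1)^{p(x)p(f)}f(xm),\qquad x\in\g.
\]
Hence $\rho(q\otimes x)=q\rho(x)$ extends $\rho$ to a representation of the Lie superalgebra $\W[\tb]\otimes\g$. Consider its even element $\tau=\sum_it_i\otimes\de_i$, and for $x\in\g$ put
\begin{equation}\label{tilde}
\tilde x=e^{\ad\tau}x=x+\sum_it_i\otimes[\de_i,x]+(\text{terms of degree $\geq2$ in }\tb).
\end{equation}
This sum is finite. Finally, let
\[
M^*=\{f\in E\mid \rho(\de_i)f=-\mu_if\ \text{ for all }i\},
\]
which is the space defined by \eqref{linear}.

\begin{proposition}\label{taylor}
The formula $x.f=\rho(\tilde x)f$ makes $M^*$ a $\g$-module, in which $\de_i.f=-\mu_if$. If $\g=\g(R)$, $D=\g_{-2}$ and $M$ is continuous, this module is the conformal dual of $M$.
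\end{proposition}

\begin{proof}
As $e^{\ad\tau}$ is an automorphism, $x\mapsto\rho(\tilde x)$ is a representation of $\g$ on $E$. As $D$ is abelian, $\tilde\de_i=\de_i$ and $\de\tilde x/\de t_j=[\de_j,\tilde x]$. Therefore
\[
[\rho(\de_j)+\mu_j,\rho(\tilde x)]=\rho\big([\de_j,\tilde x]-\de\tilde x/\de t_j\big)=0,
\]
so $M^*$ is a submodule of $E$.

Now let $\g=\g(R)$. By \eqref{translation}, $[\tau,a_\la]=-\sum_it_i\lambda_i\,a_\la$, and $t_i\lambda_i=\lambda_i\,\de/\de\mu_i$. Hence $a_\la$ acts by
\[
\exp\Big(-\sum_i\lambda_i\frac{\de}{\de\mu_i}\Big)\rho(a_\la).
\]
By Taylor's formula the exponential substitutes $\mub-\la$ for $\mub$, which gives \eqref{lambdadual}.
\end{proof}

\section{The dual of a generalized Verma module}\label{sec3}

Let $\g$ and $D$ be as in Proposition \ref{taylor}.

\begin{assump}\label{assP}
$\g=D\oplus V\oplus\p$ as a superspace, where $\p$ is a subalgebra and $V$ is a purely odd subspace with a finite basis $d_1,\dots,d_n$.
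\end{assump}

Let $F$ be a finite-dimensional $\p$-module with homogeneous basis $\{v_h\}$, and let $M=M(F)=U(\g)\otimes_{U(\p)}F$. We denote by $F^\vee$ the linear dual of $F$ with the action
\begin{equation}\label{Fvee}
(x\xi)(v)=\chi(x)\xi(v)-(-1)^{p(x)p(\xi)}\xi(xv),\qquad \chi(x)=\str(\ad x|_{\g/\p}),
\end{equation}
for $x\in\p$. Put $\Omega=\{1,\dots,n\}$, and $d_I=d_{i_1}\cdots d_{i_k}$ for $I=\{i_1<\dots<i_k\}\subset\Omega$.

Let $M_j$ be the span of the vectors $x_1\cdots x_kv$ with $k\leq j$, $x_i\in\g$ and $v\in F$; in particular $M_j=0$ for $j<0$. The Poincar\'e--Birkhoff--Witt theorem says that $\g M_j\subset M_{j+1}$, $\p M_j\subset M_j$, and
\begin{equation}\label{PBW}
\bigoplus_jM_j/M_{j-1}=S(\g/\p)\otimes F=\W[\deb]\otimes\W(d_1,\dots,d_n)\otimes F .
\end{equation}
Here $\g$ acts in degree $1$ by multiplication, and $\p$ acts in degree $0$ in the natural way. In particular, $M$ is a free $\W[\deb]$-module with basis $\{d_Iv_h\}$, and $M_j$ is spanned by the vectors $P(\deb)d_Iv$ with $\deg P+|I|\leq j$. By \eqref{linear}, an element of $M^*$ is determined by its values on the $d_Iv_h$, and these values are arbitrary. So $M^*$ is free over $\W[\deb]$ on the dual basis $\{(d_Iv_h)^*\}$.

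For $k\in\Z$ let
\[
E_k=\{f\in E\mid \deg f(m)\leq j+k\ \text{ for all $j$ and all }m\in M_j\}.
\]
A polynomial of negative degree is understood to be zero, so the elements of $E_k$ vanish on $M_j$ when $j+k<0$.

\begin{lemma}\label{order}
We have $\rho(\g)E_k\subset E_{k+1}$ and $\rho(\p)E_k\subset E_k$. For $x\in\g$ and $f\in M^*\cap E_k$,
\begin{align}
x.f&\equiv\rho(x)f&&\bmod E_k,\label{first}\\
x.f&\equiv\rho(x)f+\sum_it_i\,\rho([\de_i,x])f&&\bmod E_{k-1}.\label{second}
\end{align}
\end{lemma}

\begin{proof}
The inclusions follow from $\g M_j\subset M_{j+1}$ and $\p M_j\subset M_j$. Since $t_iE_k\subset E_{k-1}$, the term of \eqref{tilde} of degree $l$ in $\tb$ maps $E_k$ into $E_{k+1-l}$.
\end{proof}

For $\xi\in F^\vee$ let $f_\xi\in M^*$ be given by
\[
f_\xi(d_\Omega v)=\xi(v),\qquad f_\xi(d_Iv)=0\ \text{ for }I\neq\Omega .
\]
It has parity $p(\xi)+n$, and it lies in $E_{-n}$ by \eqref{linear} and the above description of $M_j$. Conversely, an element of $M^*\cap E_{-n}$ vanishes on $M_{n-1}$ and takes scalar values on $M_n$, so it is one of the $f_\xi$.

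\begin{proposition}\label{top}
For all $x\in\p$ and $\xi\in F^\vee$ we have $x.f_\xi=f_{x\xi}$.
\end{proposition}

\begin{proof}
Write $f=f_\xi$. By Lemma \ref{order}, $x.f\in M^*\cap E_{-n}$, so it suffices to evaluate $x.f$ at $m=d_\Omega v$. Since $E_{-n-1}$ vanishes on $M_n$, \eqref{second} gives
\begin{equation}\label{twoterms}
(x.f)(m)=(\rho(x)f)(m)+\sum_i\big(t_i\,\rho([\de_i,x])f\big)(m).
\end{equation}
With respect to the decomposition $\g=D\oplus V\oplus\p$, let $\alpha_k$ be the coefficient of $d_k$ in $[x,d_k]$, and let $\beta_i$ be the coefficient of $\de_i$ in $[x,\de_i]$. These numbers are zero if $x$ is odd, and
\[
\chi(x)=\sum_i(-1)^{p_i}\beta_i-\sum_k\alpha_k .
\]

By \eqref{PBW},
\[
xm\equiv(-1)^{np(x)}d_\Omega xv+\sum_k\alpha_k\,m\quad\bmod M_{n-1}+DM_{n-1},
\]
and $f$ vanishes on $M_{n-1}+DM_{n-1}$. Hence the first term of \eqref{twoterms} is
\[
-(-1)^{p(x)p(\xi)}\xi(xv)-\sum_k\alpha_k\,\xi(v).
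\]

If $z\in V+\p$, then $zm\in M_n$ by \eqref{PBW}, so $(\rho(z)f)(m)$ is a scalar and is killed by $t_i$. On the other hand, $(\rho(\de_j)f)(m)=-\mu_j\xi(v)$, which $t_i$ sends to $-(-1)^{p_i}\delta_{ij}\xi(v)$. The coefficient of $\de_i$ in $[\de_i,x]$ is $-\beta_i$, so the sum in \eqref{twoterms} equals $\sum_i(-1)^{p_i}\beta_i\,\xi(v)$. By \eqref{Fvee}, the two contributions add up to $(x\xi)(v)$.
\end{proof}

\begin{theorem}\label{general}
Under Assumptions \ref{assP}, the map
\[
\varphi:M(F^\vee)\to M(F)^*,\qquad \varphi(u\otimes\xi)=u.f_\xi\quad(u\in U(\g)),
\]
is an isomorphism of $\g$-modules, of parity $n$ modulo $2$.
\end{theorem}

\begin{proof}
By Proposition \ref{top}, $\varphi$ is well defined, and it commutes with $\g$. Let $I=\{i_1<\dots<i_k\}$. Applying \eqref{first} $k$ times, we get
\[
d_I.f_\xi\equiv\rho(d_{i_1})\cdots\rho(d_{i_k})f_\xi\quad\bmod E_{|I|-n-1}.
\]
If $|I|+|J|\leq n$, then $E_{|I|-n-1}$ vanishes on $d_Jv\in M_{|J|}$, and so
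\[
(d_I.f_\xi)(d_Jv)=\pm f_\xi(d_{i_k}\cdots d_{i_1}d_Jv)=
\begin{cases}\pm\xi(v)&\text{if }J=\Omega\setminus I,\\ 0&\text{otherwise.}\end{cases}
\]
Indeed, by \eqref{PBW}, the argument of $f_\xi$ is congruent modulo $M_{n-1}$ to $\pm d_\Omega v$ in the first case and to $0$ in the second. Thus, if $\{v_h^*\}$ is the basis of $F^\vee$ dual to $\{v_h\}$,
\[
\varphi(d_Iv_h^*)\in\pm(d_{\Omega\setminus I}v_h)^*+\sum_{|J|>n-|I|}\ \sum_l\W[\deb]\,(d_Jv_l)^*.
\]
So $\varphi$ is a map of free $\W[\deb]$-modules of finite rank whose matrix is triangular with diagonal entries $\pm1$. Hence it is bijective.
\end{proof}

\begin{remark}
For odd $n$ the isomorphism reverses parity, as it does in \cite{CCK}. There odd morphisms are required to supercommute with the action, rather than to commute with it. The map $w\mapsto(-1)^{np(w)}\varphi(w)$ is an isomorphism in that sense.
\end{remark}

We can now state and prove \cite[Theorem 3.17]{CCK}.

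\begin{theorem}\label{main}
Suppose that the Lie conformal superalgebra $R$, of type $(r,s)$, satisfies Assumptions \ref{assR}. For every finite-dimensional $\g_0$-module $F$, the conformal dual of the generalized Verma module $M(F)$ over $\g(R)$ is isomorphic to $M(F^\vee)$, where $F^\vee$ is the contragredient of $F$ shifted by the character \eqref{shift}.
\end{theorem}

\begin{proof}
Assumptions \ref{assP} hold with $D=\g_{-2}$, $V=\g_{-1}\oplus\g_{-3}$ and $\p=\g_{\geq0}$. The module $M(F)$ is continuous for reasons of degree, so by Proposition \ref{taylor} its conformal dual is the module $M(F)^*$ of Theorem \ref{general}. The character in \eqref{Fvee} restricts to \eqref{shift} on $\g_0$, and it vanishes on $\g_{>0}$, which acts nilpotently on $\g/\p$. Hence $F^\vee$ has the same meaning in the two theorems.
\end{proof}

\section{The exceptional Lie superalgebras}\label{sec4}

The construction of Proposition \ref{taylor} is a contravariant functor: for an even morphism $T$ of $\g$-modules, the map $f\mapsto f\circ T$ commutes with $\mu_i$, $t_i$ and $\rho(x)$. It can be applied without first finding a Lie conformal superalgebra.

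\begin{corollary}\label{graded}
Let $\g=\bigoplus_j\g_j$ be a $\Z$-graded Lie superalgebra such that $\g_{<0}$ is finite-dimensional and has abelian even part $D$. Then the functor attached to $D$ sends $M(F)$ to a module isomorphic to $M(F^\vee)$, for every finite-dimensional $\g_0$-module $F$.
\end{corollary}

\begin{proof}
The gradation is bounded below, so $D$ acts locally nilpotently on $\g$. Apply Theorem \ref{general} with $\p=\g_{\geq0}$ and with $V$ the odd part of $\g_{<0}$.
\end{proof}

The condition on the even part holds for every gradation of depth $1$ and for every consistent gradation of depth at most $3$. The principal gradation of $E(4,4)$ is of the first kind, and those of $E(1,6)$, $E(3,6)$, $E(3,8)$ and $E(5,10)$ are of the second \cite{CK2}. Thus the duality of generalized Verma modules over all five exceptional Lie superalgebras follows without the Lie conformal superalgebras constructed case by case in \cite[\S\S6--8]{CCK} and \cite{CCK3}.

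\begin{remark}
In the introduction of \cite{CCK} it is conjectured that a duality with shift $\str(\ad x|_{\g/\p})$ exists for every transitive pair $(\g,\p)$. Theorem \ref{general} gives this shift for all pairs satisfying Assumptions \ref{assP}, graded or not. We make no claim about other pairs.
\end{remark}

\end{document}
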